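\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Strictly ergodic models for diagrams of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite chain of factors of an ergodic system can always be realized by
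continuous maps between strictly ergodic systems, but two incomparable factors
need not admit such a realization. We give a necessary and sufficient condition
for it, in terms of relative disjointness, for every finite family of factors
satisfying the natural conditional independence relations. We also decide the
question for coordinate factors of independent processes and for
intersection-closed families of Gaussian factors.

For an arbitrary finite family we characterize when there is a topological model
carrying only one joining of the factors. We show by a four-state Markov chain
that this is strictly weaker than having a strictly ergodic model. A criterion
for strictly ergodic models of arbitrary families is not obtained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models for orthogonal diagrams}
Let $(X,\cX,\mu,T)$ be an ergodic system. The theorem of Jewett \cite{J} and
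Krieger \cite{K} gives a strictly ergodic topological model for $X$. Weiss
\cite{W} proved that the model can be placed above any prescribed strictly
ergodic model of a factor, and asked in effect how far this extends to
commutative diagrams. We use the following terms. A \emph{diagram} is a finite
set $\cD$ of factors of $X$. A \emph{model of $\cD$} is a topological model
$\wh X$ of $X$ in which every $\cF\in\cD$ is generated by a topological factor
$\wh X\to\wh X_{\cF}$. The model is \emph{strictly ergodic} if $\wh X$ is.

Two general facts are known; see \cite{W}, \cite[Chapter 15]{G} and \cite{GW}.
Every chain has a strictly ergodic model. Two independent factors that are not
disjoint have none. Between these extremes, models have been built for
particular diagrams of characteristic factors, by Huang, Shao and Ye
\cite{HSY}, by Gutman and Lian \cite{GL} and, for the invariant factors of a
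sated system of commuting transformations, by Donoso and Sun \cite{DS}.

We determine which diagrams have a strictly ergodic model within a class that
contains both extremes. For $\cF\in\cD$ put
\[
\cF^-=\bigvee\{\cG\in\cD:\cG\subsetneq\cF\},\qquad
\cF^*=\bigvee\{\cG\in\cD:\cG\not\supseteq\cF\},
\]
where an empty join is the trivial factor. Then $\cF^-\subseteq\cF\cap\cF^*$.
We call $\cD$ \emph{orthogonal} if, for every $\cF\in\cD$, the factors $\cF$ and
$\cF^*$ are conditionally independent over $\cF^-$.

\begin{thm}[Orthogonal diagrams]\label{thm:orth}
An orthogonal diagram $\cD$ has a strictly ergodic model if and only if, for
every $\cF\in\cD$, the factors $\cF$ and $\cF^*$ are disjoint over $\cF^-$.
\end{thm}

In a chain $\cF^*=\cF^-$, so the condition is void. For two factors, the
intersection need not be included in the diagram.

\begin{cor}\label{cor:two}
Let $\cF_1,\cF_2$ be conditionally independent over $\cW=\cF_1\cap\cF_2$. The
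following are equivalent.
\begin{enumerate}
\item $\{\cF_1,\cF_2\}$ has a strictly ergodic model.
\item $\{\cW,\cF_1,\cF_2\}$ has a strictly ergodic model.
\item $\cF_1$ and $\cF_2$ are disjoint over $\cW$.
\end{enumerate}
\end{cor}

In the presence of distality the disjointness condition is automatic.

\begin{cor}\label{cor:distal}
Let $\cD$ be orthogonal, and suppose that every $\cF\in\cD$ is a distal
extension of $\cF^-$. Then $\cD$ has a strictly ergodic model. In particular,
every orthogonal diagram of factors of a distal system has one.
\end{cor}

\subsection{Diagrams that need not be orthogonal}
For some classical systems, the existence of a model forces orthogonality.

\begin{thm}[Gaussian diagrams]\label{thm:gauss}
Let $X$ be the ergodic Gaussian system of an orthogonal operator $U$ on a real
Hilbert space $H$. Let $\cD$ be generated by a finite family of closed subspaces
of $H$, invariant under $U^{\pm1}$ and closed under intersections. Then $\cD$
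has a strictly ergodic model if and only if the orthogonal projections onto
these subspaces commute and every $\cF\in\cD$ is disjoint from $\cF^*$ over
$\cF^-$.
\end{thm}

For factors of finite entropy we write
$h(\cF\mid\cG)=h(\cF\vee\cG)-h(\cG)$.

\begin{thm}[Markov diagrams]\label{thm:markov}
Let $X$ be a mixing stationary Markov chain on a finite alphabet.
\begin{enumerate}
\item If two factors $\cF_1,\cF_2$ generated by sliding block codes have a
strictly ergodic model, then $h(\cF_1\mid\cF_2)=0$ or $h(\cF_2\mid\cF_1)=0$.
\item Suppose that $X$ is an independent process and that each member of $\cD$
is generated by a function of the zero coordinate. Then $\cD$ has a strictly
ergodic model if and only if it is a chain.
\end{enumerate}
\end{thm}

All these obstructions have one source. Given factors $\cF_1,\dots,\cF_k$, their
\emph{diagonal joining} is defined by
$\mu_\Delta(A_1\times\dots\times A_k)=\mu(A_1\cap\dots\cap A_k)$. A joining of
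the same factors is \emph{subordinate} if it vanishes on every measurable
rectangle on which $\mu_\Delta$ vanishes. We call $\cD$ \emph{null-determined}
if, for every nonempty subfamily of $\cD$, the diagonal joining is the only
subordinate one. The next result holds for all diagrams.

\begin{thm}[Null rectangles]\label{thm:null}
A diagram $\cD$ is null-determined if and only if it has a model with the
following property: for every nonempty $J\subseteq\cD$, the diagonal joining is
the only joining of the members of $J$ carried by the image of $\wh X$ in
$\prod_{\cF\in J}\wh X_{\cF}$. In particular, a diagram with a strictly ergodic
model is null-determined.
\end{thm}

By the proof of Theorem \ref{thm:orth}, an orthogonal diagram has a strictly
ergodic model exactly when it is null-determined. One might expect the same for
every diagram. This is false.

\begin{thm}\label{thm:example}
There is an irreducible stationary Markov chain on four states, with two
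one-block factors, which form a null-determined diagram with no strictly ergodic
model.
\end{thm}

We do not settle the problem for arbitrary diagrams. Theorem \ref{thm:example}
shows that a general criterion must involve more than the subordinate joinings
of the given factors. Proposition \ref{prop:perturb} shows that orthogonality is
not necessary in general.

\subsection{Methods and paper organization}
The positive results are proved from the bottom of the diagram upwards. At each
step a uniqueness statement for joinings makes the join of the models already
built uniquely ergodic, and Weiss's theorem is applied over that join. This
induction is taken from Donoso and Sun \cite[Section 4.1]{DS}, where the
uniqueness comes from satedness.

The negative results extend the argument for independent factors in
\cite{G,GW}. Comparing two joinings through their null rectangles is an idea
from Austin's work on multiple recurrence \cite{A}. To find subordinate joinings
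we adjoin a process over which the factors become conditionally independent, as
in Wyner's notion of common information \cite{Wy}, and then couple the remaining
randomness differently.

Section \ref{sec:prelim} fixes notation. Theorem \ref{thm:null} is proved in
Section \ref{sec:null}, Theorem \ref{thm:orth} and its corollaries in Section
\ref{sec:orth}, Theorems \ref{thm:gauss} and \ref{thm:markov} in Section
\ref{sec:classical}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Systems and joinings}
A \emph{system} is an invertible measure preserving transformation of a standard
probability space. A \emph{factor} is a sub-$\sigma$-algebra invariant under
$T^{\pm1}$, taken modulo null sets. We identify it with the corresponding
quotient system. A \emph{joining} of finitely many systems is an invariant
probability measure on their product with the given marginals. The joinings form
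a compact metrizable space, on which the measure of each measurable rectangle is
a continuous function \cite[Chapter 6]{G}.

\begin{defn}
Let $\cW\subseteq\cF\cap\cG$ be factors. A joining $\kappa$ of $\cF$ and $\cG$
is \emph{over $\cW$} if $\kappa(C\times C^c)=0$ for all $C\in\cW$. The factors
$\cF$ and $\cG$ are \emph{disjoint over $\cW$} if there is only one such
joining.
\end{defn}

Both the diagonal joining and the relatively independent joining are over $\cW$.
Disjointness over $\cW$ therefore implies conditional independence over $\cW$.

\begin{lem}\label{lem:restrict}
If $\cF$ and $\cG$ are disjoint over $\cW$ and $\cW\subseteq\cG'\subseteq\cG$,
then $\cF$ and $\cG'$ are disjoint over $\cW$.
\end{lem}

\begin{proof}
A joining $\kappa$ of $\cF$ and $\cG'$ over $\cW$ is the restriction of the
joining
\[
A\times B\longmapsto\int 1_A\otimes\E(1_B\mid\cG')\,d\kappa
\]
of $\cF$ and $\cG$, which is again over $\cW$.
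\end{proof}

\subsection{Models as algebras}
By an \emph{algebra} we mean a separable, unital, norm closed, self-adjoint
subalgebra $\cA$ of $L^\infty(\mu)$ with $\cA\circ T=\cA$. It \emph{generates}
the factor $\cF$ if it is an $L^2$-dense subset of $L^2(\cF)$.

The spectrum $\wh\cA$ of $\cA$ is a compact metrizable space with a
homeomorphism. The measure $\mu$ induces an invariant measure of full support on
it, and this makes $\wh\cA$ a topological model of the factor generated by
$\cA$. An inclusion of algebras corresponds to a topological factor map.

We call $\cA$ \emph{uniform} if
\begin{equation}\label{eq:uniform}
\Bigl\|\frac1N\sum_{n=0}^{N-1}f\circ T^n-\int f\,d\mu\Bigr\|_\infty
\longrightarrow0\qquad\text{for all }f\in\cA .
\end{equation}
This is equivalent to unique ergodicity of $\wh\cA$. Since the measure has full
support, it is also equivalent to strict ergodicity. A subalgebra of a uniform
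algebra is uniform.

A model of $\cD$ thus corresponds to an algebra $\cA$ generating $\cX$ such that
$\cA_\cF=\cA\cap L^\infty(\cF)$ generates $\cF$ for every $\cF\in\cD$. The model
is strictly ergodic when $\cA$ is uniform. With $\wh X_\cF=\wh{\cA_\cF}$, every
inclusion between members of $\cD$ is realized by a continuous map, and these
maps commute.

In this language the relative Jewett--Krieger theorem reads as follows. A proof
can be found in \cite[Chapter 15]{G}.

\begin{thm}[Weiss, \cite{W}]\label{thm:weiss}
Let $\cG\subseteq\cF$ be factors of an ergodic system. Every uniform algebra
generating $\cG$ is contained in a uniform algebra generating $\cF$.
\end{thm}

\section{Null rectangles}\label{sec:null}

\subsection{Joinings carried by a model}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Take any model of $\cD$ and a subfamily $J=\{\cF_1,\dots,\cF_k\}$. Let $S_J$ be
the image of $\wh X$ in $\prod_i\wh X_{\cF_i}$. Its complement is a countable
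union of open rectangles, each of which is $\mu_\Delta$-null. Hence every
subordinate joining is carried by $S_J$, and a model with the stated property
makes $\cD$ null-determined. If $\wh X$ is strictly ergodic, its factor $S_J$ is
uniquely ergodic, so the model has that property.

Conversely, suppose that $\cD$ is null-determined, and fix $J$. As $R$ runs over
the $\mu_\Delta$-null measurable rectangles, the open sets
$\{\lambda:\lambda(R)>0\}$ cover the space of joinings different from
$\mu_\Delta$. This space is second countable, so countably many rectangles
$R_{J,1},R_{J,2},\dots$ suffice.

Let $\cA$ be an algebra containing the indicator functions of all the sides of
all the $R_{J,m}$, for every $J$. We also require that it contain a countable
family of bounded functions dense in $L^2(\cX)$, and such a family in $L^2(\cF)$
for each $\cF\in\cD$. Then $\cA$ defines a model of $\cD$.

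The sides of $R_{J,m}$ are clopen in this model. The product of their indicator
functions is zero in $\cA$, so $R_{J,m}\cap S_J=\emptyset$. A joining carried by
$S_J$ therefore vanishes on every $R_{J,m}$, and so equals $\mu_\Delta$.
\end{proof}

\subsection{A source of subordinate joinings}
In the next lemma the ambient system need not be ergodic. We shall apply it both
to $X$ and to extensions of factors of $X$.

\begin{lem}\label{lem:hidden}
Let $\cF,\cG,\cW$ be factors of a system, with $\cF$ and $\cG$ conditionally
independent over $\cW$. Let $\kappa$ be a joining of $\cW\vee\cF$ and
$\cW\vee\cG$ over $\cW$. If $A\in\cF$, $B\in\cG$ and $\mu(A\cap B)=0$, then
$\kappa(A\times B)=0$.
\end{lem}

\begin{proof}
Let $C=\{\E(1_A\mid\cW)>0\}\in\cW$, so that $A\subseteq C$ modulo null sets.
Conditional independence gives
\[
\int\E(1_A\mid\cW)\,\E(1_B\mid\cW)\,d\mu=\mu(A\cap B)=0 .
\]
Thus $\E(1_B\mid\cW)=0$ on $C$, that is, $B\subseteq C^c$ modulo null sets. It
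follows that $\kappa(A\times B)\le\kappa(C\times C^c)=0$.
\end{proof}

We record the form in which this is used for processes.

\begin{cor}\label{cor:hidden}
Let $(w,x,y)$ be jointly stationary processes, with $x$ and $y$ conditionally
independent given $w$. Suppose that the factors generated by $x$ and $y$ have a
strictly ergodic model. Let $(w,x',y')$ be jointly stationary, with $(w,x')$
distributed as $(w,x)$ and $(w,y')$ distributed as $(w,y)$. Then $(x',y')$ is
distributed as $(x,y)$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:hidden}, the law of $(x',y')$ is a subordinate joining. Apply
Theorem \ref{thm:null}.
\end{proof}

\section{Orthogonal diagrams}\label{sec:orth}

\subsection{Construction of the model}

\begin{prop}\label{prop:construct}
If every $\cF\in\cD$ is disjoint from $\cF^*$ over $\cF^-$, then $\cD$ has a
strictly ergodic model.
\end{prop}

\begin{proof}
Enumerate $\cD$ as $\cF_1,\dots,\cF_n$, without repetitions, so that
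$\cF_i\subsetneq\cF_j$ implies $i<j$. We construct algebras $\cA_j$ generating
$\cF_j$ such that the algebra $\cC_j$ spanned by $\cA_1,\dots,\cA_j$ is uniform.
Let $\cC_0$ consist of the constants.

Suppose that $\cA_1,\dots,\cA_{j-1}$ have been constructed. The algebra
$\cC_{j-1}$ generates $\cG=\bigvee_{i<j}\cF_i$. No $\cF_i$ with $i<j$ contains
$\cF_j$, so
\[
\cF_j^-\subseteq\cG\subseteq\cF_j^* .
\]
By Lemma \ref{lem:restrict}, $\cF_j$ and $\cG$ are disjoint over $\cF_j^-$.

Let $\cB$ be spanned by the constants and the algebras $\cA_i$ with
$\cF_i\subsetneq\cF_j$. It generates $\cF_j^-$, and it is uniform because
$\cB\subseteq\cC_{j-1}$. Theorem \ref{thm:weiss} provides a uniform algebra
$\cA_j\supseteq\cB$ generating $\cF_j$.

It remains to show that $\cC_j$ is uniform. The inclusions of $\cA_j$ and
$\cC_{j-1}$ in $\cC_j$ embed $\wh{\cC_j}$ equivariantly in the fibre product
\[
\wh{\cA_j}\times_{\wh\cB}\wh{\cC_{j-1}} .
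\]
Let $m$ be an invariant probability measure on $\wh{\cC_j}$. The systems
$\wh{\cA_j}$ and $\wh{\cC_{j-1}}$ are uniquely ergodic, so $m$ is a joining of
$\cF_j$ and $\cG$. It is carried by the fibre product, so it is over $\cF_j^-$.
There is only one such joining. Hence $\wh{\cC_j}$ is uniquely ergodic, which
completes the induction.

Finally, Theorem \ref{thm:weiss} places $\cC_n$ in a uniform algebra generating
$\cX$. This algebra contains every $\cA_j$, so it is a strictly ergodic model of
$\cD$.
\end{proof}

\subsection{Necessity of the condition}

\begin{proof}[Proof of Theorem \ref{thm:orth}]
Sufficiency is Proposition \ref{prop:construct}. If $\cD$ has a strictly ergodic
model, it is null-determined by Theorem \ref{thm:null}. We show that an
orthogonal null-determined diagram satisfies the disjointness condition.

Fix $\cF\in\cD$, and let $\cG_1,\dots,\cG_r$ be the members of $\cD$ that do not
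contain $\cF$. Let $\kappa$ be a joining of $\cF$ and $\cF^*$ over $\cF^-$. Then
\[
\lambda(A\times B_1\times\dots\times B_r)
=\kappa\bigl(A\times(B_1\cap\dots\cap B_r)\bigr)
\]
defines a joining of $\cF,\cG_1,\dots,\cG_r$. By orthogonality and Lemma
\ref{lem:hidden} it is subordinate, and so it is the diagonal joining. The sets
$A\times(B_1\cap\dots\cap B_r)$ form a $\pi$-system generating
$\cF\otimes\cF^*$. Therefore $\kappa$ is the diagonal joining of $\cF$ and
$\cF^*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Clearly (2) implies (1). If (1) holds, every joining over $\cW$ is subordinate
by Lemma \ref{lem:hidden}, hence diagonal by Theorem \ref{thm:null}. This gives
(3).

Suppose (3). If $\cF_1,\cF_2$ are comparable, the diagram in (2) is a chain.
Otherwise $\cF_1^-=\cF_2^-=\cW$, $\cF_1^*=\cF_2$ and $\cF_2^*=\cF_1$, while
$\cW^-$ and $\cW^*$ are trivial. In both cases Proposition \ref{prop:construct}
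gives (2).
\end{proof}

\subsection{Applications}
An extension is \emph{isometric} if it is a skew product
\[
R(b,z)=(Sb,\rho(b)z)\qquad\text{on }B\times K/\Gamma,
\]
where $K$ is a compact metrizable group, $\Gamma$ is a closed subgroup and the
fibre carries the Haar measure $m$. An extension is \emph{distal} if it is
reached by a countable transfinite sequence of isometric extensions and inverse
limits. In an ergodic distal system, every factor is a distal extension of each
of its own factors \cite[Chapter 10]{G}. The following lemma goes back to
Furstenberg \cite{F}.

\begin{lem}\label{lem:furstenberg}
Let $\nu$ be an $S$-invariant probability measure on $B$. If $\nu\times m$ is
ergodic for $R$, it is the only $R$-invariant probability measure that projects
to $\nu$.
\end{lem}

\begin{proof}
Give $K/\Gamma$ a $K$-invariant metric. Let $\phi(b,z)=a(b)c(z)$, with $a$
bounded and measurable and $c$ Lipschitz. The ergodic averages of $\phi$ are
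Lipschitz in $z$, uniformly in $b$ and in the length of the average.

For $\nu$-almost every $b$ they converge to $\int\phi\,d(\nu\times m)$ for
$m$-almost every $z$. Since $m$ has full support, they then converge for every
$z$. Integrating against an invariant measure that projects to $\nu$ shows that
this measure gives $\phi$ the same integral as $\nu\times m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distal}]
Fix $\cF\in\cD$ and a tower $(\cY_\theta)_{\theta\le\eta}$ of isometric
extensions and inverse limits from $\cY_0=\cF^-$ to $\cY_\eta=\cF$. Let $\kappa$
be a joining of $\cF$ and $\cF^*$ over $\cF^-$. We prove by transfinite
induction that $\kappa$ is diagonal on $\cY_\theta\otimes\cF^*$. This holds for
$\theta=0$ and passes to limit ordinals.

Assume it for $\theta$, and write $\cY_{\theta+1}$ as a skew product over
$\cY_\theta$ with fibre $K/\Gamma$. Let $(B,\nu)$ be the factor
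$\cY_\theta\vee\cF^*$. On $\cY_{\theta+1}\otimes\cF^*$, both $\kappa$ and the
diagonal joining are invariant measures for the same skew product on
$B\times K/\Gamma$, and both project to $\nu$.

Since $\cF^-\subseteq\cY_\theta\subseteq\cF$, orthogonality implies that
$\cY_{\theta+1}$ and $\cF^*$ are conditionally independent over $\cY_\theta$.
So the diagonal joining is $\nu\times m$. It is ergodic, being a factor of $X$.
By Lemma \ref{lem:furstenberg}, it equals $\kappa$. Proposition
\ref{prop:construct} now applies.
\end{proof}

In the opposite direction, entropy gives an obstruction. We use the relative
Sinai theorem \cite{T}. It states that if $\cW\subseteq\cF$ are factors of an
ergodic system of finite entropy, then every Bernoulli shift of entropy at most
$h(\cF\mid\cW)$ is a factor of $\cF$ independent of $\cW$.

\begin{cor}\label{cor:entropy}
Let $X$ have finite entropy, and let $\cF_1,\cF_2$ be conditionally independent
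over $\cW=\cF_1\cap\cF_2$. If $h(\cF_1\mid\cW)>0$ and $h(\cF_2\mid\cW)>0$, then
$\{\cF_1,\cF_2\}$ has no strictly ergodic model.
\end{cor}

\begin{proof}
Choose isomorphic nontrivial Bernoulli factors $\cB_i\subseteq\cF_i$, each
independent of $\cW$. The systems $\cW\vee\cB_1$ and $\cW\vee\cB_2$ are
isomorphic by a map which is the identity on $\cW$. The relatively independent
joining of $\cF_1$ and $\cF_2$ over this common factor is over $\cW$, and it
identifies $\cB_1$ with $\cB_2$. Under the diagonal joining, $\cB_1$ and $\cB_2$
are independent. So condition (3) of Corollary \ref{cor:two} fails.
\end{proof}

\section{Gaussian and Markov diagrams}\label{sec:classical}

\subsection{Gaussian factors}
An \emph{isonormal process} on a real Hilbert space is a linear isometry from it
onto a space of centered jointly Gaussian variables. The Gaussian system of $U$
is an isonormal process on $H$, with the transformation induced by $U$.

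\begin{lem}\label{lem:commute}
Let $H_1,H_2$ be closed subspaces of $H$ invariant under $U^{\pm1}$, with
orthogonal projections $P_1,P_2$. If the factors they generate have a strictly
ergodic model, then $P_1P_2=P_2P_1$.
\end{lem}

\begin{proof}
Write the polar decomposition $P_2|_{H_1}=VC$, where $C=(P_1P_2P_1)^{1/2}$ acts
on $H_1$ and $0\le C\le1$. Put
\[
K_1=\ker C,\qquad K=H_1\ominus K_1,\qquad K_2=H_2\ominus VK .
\]
Then $V$ is isometric on $K$, and $C$ and $V$ commute with $U$. Also
$K_1\perp H_2$, $K_2\perp H_1$, and
\[
\langle h,Vh'\rangle=\langle Ch,h'\rangle\qquad(h,h'\in K).
\]

Take independent isonormal processes $w,n,n'$ on $K$, $m_1$ on $K_1$ and $m_2$
on $K_2$, with the transformation induced by $U$ on each. For $h\in K$ and
$k_i\in K_i$ set
\begin{align*}
x(h+k_1)&=w(C^{1/2}h)+n\bigl((1-C)^{1/2}h\bigr)+m_1(k_1),\\
y(Vh+k_2)&=w(C^{1/2}h)+n'\bigl((1-C)^{1/2}h\bigr)+m_2(k_2).
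\end{align*}
Comparing covariances, we see that $(x,y)$ has the joint law of the restrictions
of the original process to $H_1$ and $H_2$. Moreover $x$ and $y$ are
conditionally independent given $w$.

Define $y'$ in the same way as $y$, with $n$ in place of $n'$. Then $(w,y')$ has
the law of $(w,y)$. By Corollary \ref{cor:hidden}, $(x,y')$ has the law of
$(x,y)$. For $h,h'\in K$ this gives
\[
\langle h,h'\rangle=\E\bigl(x(h)y'(Vh')\bigr)
=\E\bigl(x(h)y(Vh')\bigr)=\langle Ch,h'\rangle .
\]
Thus $C$ is the identity on $K$, so $K\subseteq H_2$. Since $H_1=K\oplus K_1$
with $K_1\perp H_2$, the projections commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Lemma \ref{lem:commute} and Theorem \ref{thm:orth}, it suffices to show that
$\cD$ is orthogonal when the projections commute.

Let $H_\cF$ be the subspace generating $\cF$, with projection $P_\cF$. The
factors $\cF^-$ and $\cF^*$ are generated by the closed spans $H^-$ and $H^*$ of
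the corresponding subspaces. Let $h\in H_\cF\ominus H^-$, and let $\cG\in\cD$
not contain $\cF$. The subspace $H_\cF\cap H_\cG$ belongs to our family and is a
proper subspace of $H_\cF$, so it lies in $H^-$. Its projection is $P_\cG P_\cF$,
and therefore $P_\cG h=P_\cG P_\cF h=0$.

Hence $H_\cF\ominus H^-$ is orthogonal to $H^*$, and it generates a factor
independent of $\cF^*$. This factor and $\cF^-$ together generate $\cF$. The
required conditional independence follows.
\end{proof}

\subsection{Factors of Markov chains}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
(1) Passing to a higher block presentation, we may assume that $\cF_1$ and
$\cF_2$ are generated by $x_n=\phi(z_n)$ and $y_n=\psi(z_n)$, where $(z_n)$ is a
mixing Markov chain on a finite alphabet $\Sigma$. We extend $\phi$ and $\psi$
to words letter by letter, and call a word \emph{admissible} if it has positive
probability. Suppose that both conditional entropies are positive.

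\medskip
\noindent\emph{Step 1: four interchangeable words.}
Since $h(\cF_2\mid\cF_1)>0$, there is $n$ with
$H(y_1^n\mid x_1^n)>2\log|\Sigma|$. Then $H(y_1^n\mid x_1^n,z_1,z_n)>0$. So
there are admissible words $u_0,u_1$, of equal length and with the same first
and last letters, such that
\[
\phi(u_0)=\phi(u_1),\qquad\psi(u_0)\ne\psi(u_1).
\]
Symmetrically, there are admissible words $v_0,v_1$, of equal length and with
the same first and last letters, such that
\[
\psi(v_0)=\psi(v_1),\qquad\phi(v_0)\ne\phi(v_1).
\]

By irreducibility we can choose a word $c$ such that the four words
$B_{ij}=u_icv_j$, $i,j\in\{0,1\}$, are admissible. Let $N$ be their length. They
have the same first letter and the same last letter. By the Markov property,
their probabilities are proportional to $p_iq_j$ for some positive probability
vectors $p$ and $q$. The word $\phi(B_{ij})$ depends only on $j$, the word
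$\psi(B_{ij})$ depends only on $i$, and the four pairs
$(\phi(B_{ij}),\psi(B_{ij}))$ are distinct.

\medskip
\noindent\emph{Step 2: conditional independence.}
Choose $\theta$ uniformly in $\Z/N\Z$, independently of $z$. Cut $\Z$ into
blocks of length $N$ starting at the positions congruent to $\theta$. Call a
block \emph{hidden} if $z$ reads one of the words $B_{ij}$ on it. Let $w$ record
the partition into blocks, which blocks are hidden, and the letters of $z$ on
all other blocks. The processes $w$ and $z$ are jointly stationary.

The process $w$ determines the first and last letter of every block. Given these
letters, the contents of the blocks are independent. Consequently, given $w$,
the pairs $(i,j)$ of the hidden blocks are independent with law $p\times q$. The
process $x$ is a function of $w$ and the indices $j$, and $y$ is a function of
$w$ and the indices $i$. So $x$ and $y$ are conditionally independent given $w$.

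\medskip
\noindent\emph{Step 3: a second joining.}
Keep $w$, but fill the hidden blocks independently according to the law
\[
p_iq_j+\varepsilon(-1)^{i+j},\qquad 0<\varepsilon<\min_{i,j}p_iq_j .
\]
Let $(x',y')$ be the resulting pair of processes. This law still has marginals
$p$ and $q$, so Corollary \ref{cor:hidden} applies. If a strictly ergodic model
exists, the law $\lambda'$ of $(x',y')$ equals the law $\lambda$ of $(x,y)$.

Let $\lambda_0'$ be the law of $(x',y')$ given $\theta=0$. It is invariant under
the $N$-th power of the shift, and $\lambda_0'\le N\lambda'=N\lambda$. Since
$\lambda$ is mixing, it is ergodic for that power. Hence $\lambda_0'=\lambda$.

However, the probability of reading $(\phi(B_{00}),\psi(B_{00}))$ on $[0,N)$ is
larger under $\lambda_0'$ than under $\lambda$. The difference is $\varepsilon$
times the probability that $z_0^{N-1}$ is one of the $B_{ij}$. This is a
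contradiction.

\medskip
(2) A chain has a strictly ergodic model by Theorem \ref{thm:weiss}. For the
converse, let $\cF_1,\cF_2\in\cD$ be generated by the functions $x_0,y_0$ of the
zero coordinate. Then $h(\cF_2\mid\cF_1)=H(y_0\mid x_0)$, which vanishes only if
$\cF_2\subseteq\cF_1$. By (1), any two members of $\cD$ are comparable.
\end{proof}

The restriction to block codes in Theorem \ref{thm:markov} cannot be dropped.

\begin{prop}\label{prop:perturb}
A Bernoulli shift of positive finite entropy has factors $\cF_1,\cF_2$ with a
strictly ergodic model such that $h(\cF_1\mid\cF_2)>0$ and
$h(\cF_2\mid\cF_1)>0$. These factors are not conditionally independent over
their intersection.
\end{prop}

\begin{proof}
Write the system as a product of two nontrivial Bernoulli shifts, with finite
independent generators $Q_1$ and $Q_2$. Take a strictly ergodic model on the
Cantor set \cite{J,K}. Approximate $Q_i$ by a clopen partition $Q_i'$ with the
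same number of atoms, and let $\cF_i$ be the factor generated by $Q_i'$.

Both factors are topological in this model. Entropy is continuous in the
partition, so both conditional entropies are positive if the approximation is
close enough. The last assertion follows from Corollary \ref{cor:entropy},
because $h(\cF_1\mid\cF_1\cap\cF_2)\ge h(\cF_1\mid\cF_2)$, and symmetrically.
\end{proof}

\section{A null-determined diagram with no strictly ergodic model}
\label{sec:example}

Let $X=\Z/2\Z\times\{-1,1\}^\Z$. Let $\mu$ be the product of the uniform measure
and the fair Bernoulli measure $\beta$, and let $T(w,y)=(w+1,\sigma y)$, where
$\sigma$ is the shift. Put
\[
u_n=1_{\{w+n=0\}},\qquad x_n=u_ny_n .
\]
Then $(u_n,y_n)$ is an irreducible stationary Markov chain on four states. Let
$\cF_1$ be generated by $(x_n)$ and $\cF_2$ by $(y_n)$. The first factor sees
every second letter of $y$, and it knows which ones, since $u_n=|x_n|$. The
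second factor sees all of $y$ but does not see $w$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{The diagram $\{\cF_1,\cF_2\}$ is null-determined.}
Let $\lambda$ be a subordinate joining. The rectangles
$\{x_n=s\}\times\{y_n=-s\}$, $s=\pm1$, are $\mu_\Delta$-null. So $x_n=|x_n|y_n$
for all $n$, $\lambda$-almost everywhere. The process $(|x_n|)$ is the rotation
on two points, which is disjoint from a Bernoulli shift. Hence $(|x_n|)$ and
$(y_n)$ are independent under $\lambda$. These two facts determine $\lambda$.

\medskip
\emph{There is no strictly ergodic model.}
Suppose that $\cA$ is a uniform algebra such that $\cA_{\cF_i}$ generates
$\cF_i$ for $i=1,2$. Let $\varepsilon=1/100$. Choose real functions
$a,f\in\cA_{\cF_1}$ and $g\in\cA_{\cF_2}$, bounded by $1$, with
\[
\|a-u_0\|_1\le\varepsilon,\qquad\|f-x_0\|_1\le\varepsilon,\qquad
\|g-y_0\|_1\le\varepsilon .
\]
Write $a_n=a\circ T^n$, and similarly $f_n$ and $g_n$. Since $x_0=u_0y_0$ and
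$\int y_0y_1\,d\mu=0$, we have
\[
\int|f-ag|\,d\mu\le3\varepsilon,\qquad
\Bigl|\int g_0g_1\,d\mu\Bigr|\le2\varepsilon .
\]
Both $|f-ag|$ and $g_0g_1$ belong to $\cA$. By \eqref{eq:uniform} there is an
even integer $L\ge10$ such that, $\mu$-almost everywhere,
\begin{equation}\label{eq:windows}
\frac1L\sum_{n=0}^{L-1}|f_n-a_ng_n|\le4\varepsilon,\qquad
\Bigl|\frac1L\sum_{n=0}^{L-1}g_ng_{n+1}\Bigr|\le3\varepsilon .
\end{equation}

Let $\mu'$ be $\mu$ conditioned on the event that $y_{2j}=y_{2j+1}$ for all
$0\le j<L/2$, and let $\E'$ denote expectation under $\mu'$. This event has
positive measure, so \eqref{eq:windows} holds $\mu'$-almost everywhere.

Under $\mu'$, the variables $w$ and $y$ are still independent. The even-indexed
letters of $y$ are independent and fair, and so are the odd-indexed letters.
Therefore $\mu'=\mu$ on $\cF_1$. In particular, for every $n$,
\[
\E'|a_n-u_n|\le\varepsilon,\qquad\E'|f_n-x_n|\le\varepsilon .
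\]

Next,
\[
u_n|y_n-g_n|=|x_n-u_ng_n|\le|x_n-f_n|+|f_n-a_ng_n|+|a_n-u_n| .
\]
The function $g_n$ depends only on $y$. Hence the $\mu'$-expectation of the left
side is $\frac12\E'|y_n-g_n|$. Averaging in $n$ and using the first inequality
in \eqref{eq:windows}, we get
\[
\frac1L\sum_{n=0}^{L-1}\E'|y_n-g_n|\le12\varepsilon .
\]
It follows that
\[
\frac1L\sum_{n=0}^{L-1}\E'|y_ny_{n+1}-g_ng_{n+1}|
\le24\varepsilon+\frac2L .
\]

For $0\le n<L$, the expectation $\E'(y_ny_{n+1})$ is $1$ when $n$ is even and
$0$ when $n$ is odd. Its average over $n$ is $1/2$. The second inequality in
\eqref{eq:windows} now gives
\[
\frac12\le27\varepsilon+\frac2L\le0.47,
\]
a contradiction.
\end{proof}

\begin{rem}
The measure $\mu'$ has the correct marginal on $\cF_1$ but not on $\cF_2$. This
is why the obstruction is invisible to joinings. On a long interval, the factor
$\cF_1$ sees nothing atypical, whichever parity it observes. This forces the
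model of $\cF_2$ to reproduce an atypical word.
\end{rem}

\end{document}
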